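\documentclass[10pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{defn}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemm}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem*{ex}{Example}
\newtheorem*{rems}{Remarks}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\TT}{\R_{\infty}}

\title{The Katz rank from a minimal basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Corel showed that the Katz rank of a meromorphic connection is the least
value of a real parameter for which two explicit points have the same
projection on the tropical linear space of the G\'erard-Levelt membrane.
We give a short proof from the definitions. It uses Cramer's rule, the
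Leibniz rule, and a pigeonhole argument at irrational values of the
parameter. The saturation theorem of G\'erard and Levelt and the bound on
the denominator of the Katz rank, on which the original proof relies,
come out as consequences.
\end{abstract}

\tableofcontents

\section*{Introduction}

Let $\theta=z\frac{d}{dz}$, and let
$$\theta X=A(z)X$$
be a system of $n$ linear differential equations with coefficients in
$K=\C((z))$. The order of the pole of $A$ depends on the choice of the
unknowns. Its least value over all gauge transformations is the
\emph{true Poincar\'e rank} $m$. If the transformations may involve roots
of $z$, with orders still measured in $z$, the least value is the
\emph{Katz rank} $\kappa$.

There are several classical ways to these invariants. Moser \cite{Mo}
lowers the order of the pole step by step. Katz \cite{Ka} and Deligne
\cite{De} pass to a scalar equation by means of a cyclic vector, which
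shows in particular that $\kappa$ is rational with denominator at most
$n$ (see \cite[\S 2.1]{An}). G\'erard and Levelt \cite{GL} saturate a
lattice under the operator $z^k\nabla_\theta$, and prove that $n-1$ steps
suffice as soon as the integer $k$ is at least $m$.

Corel \cite{Co} turned the last method into a tropical formula. The
derivatives of order at most $n$ of a basis of any lattice $\Lambda$
define a tropical linear space, with a projection map $\pi_\Lambda$, and
his main result \cite[Theorem 3]{Co} is that
$$\kappa=\min\{k\in\R,\ k\geq 0\mid
\pi_\Lambda(u^n_k)=\pi_\Lambda(u^{n-1}_k)\}$$
for two explicit points $u^n_k$ and $u^{n-1}_k$. His proof, the only one we
know of, combines the theorem of G\'erard and Levelt, a sharpened form of
the theorem of Keel and Tevelev on membranes \cite{KT,JSY}, and the fact
that $\kappa$ is reached after a ramification of order
$\mathrm{lcm}(1,\ldots,n)$. It then passes to the limit over ramified
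extensions.

The proof given here needs none of these three results, and no cyclic
vector or formal decomposition. We first show that the two projections
agree exactly when some basis, chosen among the derivatives of order less
than $n$, satisfies finitely many inequalities that are linear in $k$
(proposition~\ref{crit}). To find such a basis for $k>\kappa$, we minimise
a weighted determinant over the derivatives of \emph{all} orders. When $k$
is irrational, the orders that occur in a minimal basis have no gaps, so
they are less than $n$ (proposition~\ref{gap}). As the inequalities are
closed conditions, the formula follows (theorem~\ref{main}).

The tropical part of the argument is not new in substance. Minimal bases
come from the theory of valuated matroids \cite{DW}. Their use to compute
the projection is due to Corel \cite[Proposition 5]{Co}, after Ardila
\cite{Ar}; see also Rinc\'on \cite{Ri}. Our direct proof of that formula
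(lemma~\ref{proj}) uses the known link between tropical linear spaces and
diagonal norms \cite{BKKUV}. Real weights were used to study the Katz rank
by Bremer and Sage \cite{BS}. The step that we have not met elsewhere is
proposition~\ref{gap}. It combines two familiar devices: breaking ties by
a generic weight, and the dimension count which stops a Krylov sequence
after $n-1$ steps.

\section{Connections and their ranks}

We write $\N=\{0,1,\ldots\}$. Let $\OO=\C[[z]]$, and let $v$ be the
$z$-adic valuation of $K$. A meromorphic connection $\nabla$ on a
$K$-vector space $V$ of dimension $n\geq 1$ is determined by the
$\C$-linear operator $D=\nabla_\theta$, which satisfies
$$D(fx)=(\theta f)x+fDx\qquad(f\in K,\ x\in V).$$
Note that $v(\theta f)\geq v(f)$. A \emph{lattice} $\Lambda$ is the
$\OO$-span of a basis $(e)=(e_1,\ldots,e_n)$ of $V$, and we put
$v_\Lambda(\sum f_ie_i)=\min_i v(f_i)$.

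For $N\geq 1$, extend $v$, $\theta$ and $D$ to $K_N=\C((z^{1/N}))$ and
$V_N=K_N\otimes_K V$, keeping $v(z)=1$. Lattices of $V_N$ are taken over
$\OO_N=\C[[z^{1/N}]]$. Let $m_N$ be the true Poincar\'e rank of $V_N$ in
the variable $z^{1/N}$, that is, the least $q\in\N$ such that
$z^{q/N}D$ preserves some lattice of $V_N$. By the Leibniz rule, it is
enough to test this stability on a basis of the lattice. The true
Poincar\'e rank and the Katz rank of $\nabla$ are
$$m=m_1\qquad\textrm{and}\qquad \kappa=\inf_{N\geq 1}\frac{m_N}{N}.$$
In \cite{Co} the Katz rank is described as $m_N/N$ for
$N=\mathrm{lcm}(1,\ldots,n)$. We shall prove that this is the same number
(corollary~\ref{ranks}).

\begin{lemm}\label{growth}
Let $(e)$ be a basis of a lattice $\Lambda$, and let $k>\kappa$. There are
real numbers $r<k$ and $C$ such that $v_\Lambda(D^je_i)\geq C-rj$ for all
$i$ and all $j\in\N$.
\end{lemm}

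\begin{proof}
Choose $N$ with $r=m_N/N<k$, and a lattice $\Gamma$ of $V_N$ preserved by
$z^rD$. Since $r\geq 0$, the Leibniz rule gives
$D(z^s\Gamma)\subset z^{s-r}\Gamma$ for all $s\in\frac1N\Z$. If $s$ is such
that $z^s\Gamma$ contains all the $e_i$, then $D^je_i\in z^{s-rj}\Gamma$.
The lemma follows, because the coordinates in $(e)$ of the vectors of
$\Gamma$ have valuations bounded below.
\end{proof}

\section{Tropical projection and bases}\label{trop}

Let $(x_a)_{a\in F}$ be a family spanning $V$, in which zero or repeated
vectors are allowed. For an $n$-subset $B$ of $F$, put
$$p(B)=v\big(\textstyle\det_{(e)}(x_b)_{b\in B}\big)\in\Z\cup\{\infty\}.$$
We call $B$ a \emph{basis} if $p(B)$ is finite. In that case we write
\begin{equation}\label{coord}
x_a=\sum_{b\in B}c_{ab}\,x_b\qquad(a\in F),
\end{equation}
leaving the dependence of $c_{ab}\in K$ on $B$ implicit. For $a\in B$ we
have $c_{ab}=\delta_{ab}$, and for $a\notin B$ Cramer's rule gives
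\begin{equation}\label{cramer}
v(c_{ab})=p(B-b+a)-p(B).
\end{equation}

Suppose that $F$ is finite, and let $\TT=\R\cup\{\infty\}$. The
\emph{tropical linear space} $L$ of the family is the set of
$y\in\TT^F$ such that, for every $(n+1)$-subset $\tau$ of $F$,
\begin{equation}\label{twice}
\min_{a\in\tau}\big(p(\tau-a)+y_a\big)\textrm{ is attained at least twice.}
\end{equation}
The \emph{projection} $\pi(u)$ of $u\in\TT^F$ is the coordinate-wise least
$y\in L$ such that $y\geq u$. It always exists \cite{JSY}; for the points
that we use, this also follows from the arguments below.

\begin{lemm}\label{proj}
Let $B$ be a basis, and let $u\in\TT^F$ be finite on $B$. Put
$$\nu\Big(\sum_{b\in B}f_bx_b\Big)=\min_{b\in B}\big(v(f_b)+u_b\big)
\qquad\textrm{and}\qquad w_a=\nu(x_a).$$
Then $\pi(u)=w$ if and only if $w\geq u$.
\end{lemm}

\begin{proof}
The condition is clearly necessary. Assume that it holds. We have
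$\nu(fx)=v(f)+\nu(x)$ and $\nu(x+x')\geq\min(\nu(x),\nu(x'))$, so in a
vanishing sum the least value of $\nu$ is taken by at least two terms.
Applied to Cramer's relation
$\sum_{a\in\tau}\pm\det_{(e)}(x_b)_{b\in\tau-a}\;x_a=0$, this shows that
$w\in L$.

Now let $y\in L$ satisfy $y\geq u$. If $a\in B$, then $y_a\geq u_a=w_a$. If
$a\notin B$, condition (\ref{twice}) for $\tau=B+a$ and formula
(\ref{cramer}) give $y_a\geq\min_{b\in B}(v(c_{ab})+y_b)\geq w_a$.
\end{proof}

\section{Dominant bases in the G\'erard-Levelt membrane}

Fix a lattice $\Lambda$ and a basis $(e)$ of $\Lambda$. Let
$E=\{1,\ldots,n\}\times\N$, and for $a=(i,j)\in E$ put
$$x_a=D^je_i,\qquad |a|=j,\qquad a^+=(i,j+1),$$
so that $Dx_a=x_{a^+}$. We call $|a|$ the \emph{order} of $a$, and write
$E_\ell$ for the set of indices of order at most $\ell$. The family
$(x_a)_{a\in E_n}$ is the one that spans the G\'erard-Levelt membrane of
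\cite{Co}. Let $\pi_\Lambda$ be the projection on its tropical linear
space. For real $k\geq 0$, the two points of $\TT^{E_n}$ to be compared are
$$(u^n_k)_a=-k|a|\qquad\textrm{and}\qquad
(u^{n-1}_k)_a=\begin{cases}-k|a|&\textrm{if }|a|<n,\\
v_\Lambda(x_a)&\textrm{if }|a|=n.\end{cases}$$

\begin{defn}
Let $F\subset E$. A basis $B\subset F$ is \emph{$k$-dominant on $F$} if its
coefficients $(\ref{coord})$ satisfy
\begin{equation}\label{dom}
v(c_{ab})\geq k\,(|b|-|a|)\qquad\textrm{for all }a\in F,\ b\in B.
\end{equation}
\end{defn}

\begin{lemm}\label{min}
A basis $B$ that minimises $p_k(B)=p(B)+k\sum_{b\in B}|b|$ among the bases
contained in $F$ is $k$-dominant on $F$.
\end{lemm}

\begin{proof}
For $a\in B$, inequality (\ref{dom}) is trivial. For $a\notin B$, by
(\ref{cramer}), it reads $p_k(B-b+a)\geq p_k(B)$.
\end{proof}

\begin{prop}\label{crit}
One has $\pi_\Lambda(u^n_k)=\pi_\Lambda(u^{n-1}_k)$ if and only if some
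basis contained in $E_{n-1}$ is $k$-dominant on $E_n$.
\end{prop}

\begin{proof}
Let $B\subset E_{n-1}$ be any basis that is $k$-dominant on $E_{n-1}$. Such
bases exist by lemma~\ref{min}, and it suffices to show that the
projections agree if and only if $B$ is $k$-dominant on $E_n$.

The two points coincide on $B$, so lemma~\ref{proj} attaches to them the
same $\nu$ and the same $w$. For a given $a$, the inequalities (\ref{dom})
say that $w_a\geq -k|a|$. This holds for $|a|<n$. In particular
$\nu(e_i)\geq 0$ for all $i$, whence $\nu\geq v_\Lambda$ on $V$. Thus
$w\geq u^{n-1}_k$, and $\pi_\Lambda(u^{n-1}_k)=w$ by lemma~\ref{proj}. By
the same lemma, $\pi_\Lambda(u^n_k)=w$ if and only if $w\geq u^n_k$, that
is, if and only if $B$ is $k$-dominant on $E_n$.
\end{proof}

\subsection{Irrational weights}

\begin{prop}\label{gap}
If $k>\kappa$ is irrational, some basis contained in $E_{n-1}$ is
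$k$-dominant on the whole of $E$.
\end{prop}

\begin{proof}
By lemma~\ref{growth}, every basis $B\subset E$ satisfies
$p_k(B)\geq nC+(k-r)\sum_{b\in B}|b|$, with $k-r>0$. Only finitely many
bases therefore have $p_k$ below a given bound, and $p_k$ has a minimiser
$B$ among all bases in $E$. By lemma~\ref{min}, $B$ is $k$-dominant on $E$.

Let $b\in B$ have positive order, and write $b=a^+$. Apply $D$ to
$x_a=\sum_{t\in B}c_{at}x_t$ and take the coefficient of $x_b$:
$$1=\theta c_{ab}+\sum_{t\in B}c_{at}\,c_{t^+b}.$$
Since $v(\theta c_{ab})\geq v(c_{ab})\geq k>0$, some $t\in B$ satisfies
$v(c_{at})+v(c_{t^+b})\leq 0$. On the other hand, (\ref{dom}) gives
$$v(c_{at})\geq k\,(|t|-|a|)\qquad\textrm{and}\qquad
v(c_{t^+b})\geq k\,(|a|-|t|).$$
Both inequalities must be equalities. Hence $k(|t|-|a|)$ is an integer,
and as $k$ is irrational, $|t|=|a|=|b|-1$.

The orders of the elements of $B$ thus form an initial segment of $\N$.
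Since $B$ has $n$ elements, they are all at most $n-1$.
\end{proof}

\subsection{The tropical formula for the Katz rank}

\begin{thm}[Corel]\label{main}
For every lattice $\Lambda$, every basis $(e)$ of $\Lambda$ and every real
$k\geq 0$,
$$\pi_\Lambda(u^n_k)=\pi_\Lambda(u^{n-1}_k)\iff k\geq\kappa.$$
In particular,
$\kappa=\min\{k\geq 0\mid\pi_\Lambda(u^n_k)=\pi_\Lambda(u^{n-1}_k)\}$.
\end{thm}

\begin{proof}
Let $S$ be the set of $k\geq 0$ for which the projections agree. By
proposition~\ref{crit}, $S$ is the union, over the finitely many bases
$B\subset E_{n-1}$, of the sets
$$I_B=\{k\geq 0\mid B\textrm{ is $k$-dominant on }E_n\}.$$
By (\ref{dom}), a non-empty $I_B$ is a closed interval, whose left end is
$0$ or one of the numbers $-v(c_{ab})/(|a|-|b|)$ with $1\leq|a|-|b|\leq n$.
So $S$ is closed, and proposition~\ref{gap} gives
$S\supset[\kappa,\infty)$. Moreover, $k_0=\min S$ is rational with
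denominator at most $n$.

It remains to see that $k_0\geq\kappa$. Let $k\in I_B\cap\frac1N\N$, and put
$y_a=z^{k|a|}x_a\in V_N$. Then
\begin{equation}\label{shift}
z^kDy_a=y_{a^+}+k|a|\,z^ky_a.
\end{equation}
Condition (\ref{dom}) says that the lattice $\bigoplus_{b\in B}\OO_Ny_b$
contains $y_a$ for all $a\in E_n$. Since $B\subset E_{n-1}$, formula
(\ref{shift}) shows that $z^kD$ preserves this lattice. Therefore
\begin{equation}\label{upper}
m_N\leq Nk\qquad\textrm{for all }k\in S\cap\tfrac1N\N.
\end{equation}
Taking $k=k_0$, with $N$ its denominator, we get
$\kappa\leq m_N/N\leq k_0$.
\end{proof}

\begin{cor}\label{ranks}
The Katz rank is rational with denominator at most $n$, and
$m_N=\lceil N\kappa\rceil$ for all $N\geq 1$. In particular,
$\kappa=m_N/N$ for $N=\mathrm{lcm}(1,\ldots,n)$, and
$$m=\min\{k\in\N\mid\pi_\Lambda(u^n_k)=\pi_\Lambda(u^{n-1}_k)\}.$$
\end{cor}

\begin{proof}
We have just seen that $\kappa=k_0$. The inequality $m_N\geq N\kappa$ holds
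by definition, and (\ref{upper}) applies to $k=\lceil N\kappa\rceil/N$.
\end{proof}

\begin{rems}
1. The theorem of G\'erard and Levelt follows as well. For $k\in\N$, let
$F^\ell_k=\sum_{j\leq\ell}(z^kD)^j\Lambda$. By (\ref{shift}) and induction,
$F^\ell_k$ is the lattice generated by the $y_a$ with $a\in E_\ell$. If
$k\geq m$, then $k\in I_B$ for some basis $B\subset E_{n-1}$, and so
$F^n_k=F^{n-1}_k$. Conversely, this equality means that $z^kD$ preserves
$F^{n-1}_k$, which forces $k\geq m$.

2. The Katz rank is also often defined as a growth rate, namely the
infimum $\rho$ of the $r\geq 0$ such that $v_\Lambda(x_a)+r|a|$ is bounded
below on $E$. Lemma~\ref{growth} gives $\rho\leq\kappa$. The proof of
proposition~\ref{gap} works for every irrational $k>\rho$, so
$[\rho,\infty)\subset S$. Hence $\rho=\kappa$, and the theorem is proved
for this definition too.
\end{rems}

\begin{ex}
Let $n=2$, with $De_1=e_2$ and $De_2=z^{-3}e_1$. For
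$B=\{(2,0),(2,1)\}$, the relations (\ref{coord}) are
$$e_1=z^3De_2,\quad De_1=e_2,\quad D^2e_1=De_2,\quad
D^2e_2=z^{-3}e_2-3De_2.$$
The first requires $k\leq 3$ and the last $2k\geq 3$, so
$I_B=[\frac32,3]$. In the same way $I_{E_0}=[3,\infty)$, and the two other
bases in $E_1$ give empty intervals. Thus $\kappa=\frac32$ and $m=2$.
\end{ex}

\end{document}
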